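# A direct proof of the Etingof–Varchenko theorems on traces of intertwiners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Varchenko proved that the renormalized trace function $\mathbb F(\lambda,\mu)$ of $U_q(\mathfrak g)$ is symmetric in $\lambda$ and $\mu$, and that it satisfies Macdonald–Ruijsenaars and qKZB equations in each variable. We give a short proof of all five statements, for every simple $\mathfrak g$ and any number of finite-dimensional modules. The main step is a finite, visibly symmetric formula for $\mathbb F$ as a pairing of two singular vectors. It follows from the cyclicity of the trace, applied to *right* multiplication by the generators $F_i$ on a Verma module.

## 1. The theorem, and what is new

### 1.1. Notation

We use the conventions of [EV]. Let $\mathfrak g$ be a simple Lie algebra and $q=e^t$ with $\operatorname{Re}t\neq0$. Let $U=U_q(\mathfrak g)$, with generators $E_i,F_i,q^h$. Put $(\alpha_i,\alpha_j)=d_ia_{ij}$, $q_i=q^{d_i}$ and $K_i=q^{d_ih_i}$, so that
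$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
The $F_i$ generate the subalgebra $U^-$, and $\epsilon$ is the counit.

The letters $V,V_k,W,Z$ denote finite-dimensional modules, as usual of type 1. We write $|v|$ for the weight of $v$, and $q^\gamma v=q^{(\gamma,|v|)}v$. A sum $\sum_v$ runs over a weight basis, with dual basis $v^*$. The algebra acts on $V^*$ through the antipode $S$, and $(V\otimes W)^*=W^*\otimes V^*$.

To absorb the shifts in [EV], **let $M(\mu)$ be the Verma module of highest weight $-\mu-\rho$**, with highest vector $m_\mu$. The parameters $\lambda,\mu$ are generic throughout. The final identities are identities of meromorphic functions.

For a weight vector $v\in V$, let
$$\Phi^v_\mu:M(\mu)\to M(\mu+|v|)\otimes V$$
be the intertwiner with $\Phi^v_\mu m_\mu=m_{\mu+|v|}\otimes v+(\text{terms of lower weight in the first factor})$. In compositions we omit identity maps, and subscripts that the context determines.

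For $\mathbf v=v_1\otimes\dots\otimes v_N$ put $\Phi^{[\mathbf v]}_\mu=\Phi^{v_1}\cdots\Phi^{v_N}_\mu$, and extend linearly. The fusion and exchange operators are defined by
$$\Phi_\mu^{[\mathbf v]}=\Phi_\mu^{\mathbb J^{1\dots N}(\mu)\mathbf v},\qquad
\mathbb R_{WZ}(\mu)=\mathbb J_{WZ}(\mu)^{-1}\,\mathcal R^{21}\,\mathbb J_{ZW}^{21}(\mu).$$
Here $\mathbb J=\mathbb J^{12}$ and $\mathcal R$ is the universal $R$-matrix. If $\mathbb J(\mu)=\sum c\otimes d$, put $\mathbb Q(\mu)=\sum S^{-1}(d)c$. Thus
$$(\mathbb Q(\mu)f)(v)=\sum f(S(c)dv)=\operatorname{ev}\big(\mathbb J(\mu)(f\otimes v)\big),\qquad f\in V^*,\ v\in V. \tag{1}$$

The factors $V_k$ and $V_k^*$ carry the labels $k$ and $*k$. The symbol $h^{(\cdots)}$ denotes the total weight of the indicated factors. Let $\delta(\lambda)=q^{2(\lambda,\rho)}\prod_{\alpha>0}(1-q^{-2(\lambda,\alpha)})$. The renormalized trace function [EV, (1.9)] is
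$$\mathbb F_{V_1\dots V_N}(\lambda,\mu)=\delta(\lambda)\,\mathbb J^{1\dots N}(\lambda)^{-1}\prod_{k=1}^N\mathbb Q_{*k}\big(\mu-h^{(*k+1\dots*N)}\big)^{-1}\sum_{|\mathbf v|=0}\operatorname{Tr}\big(\Phi^{[\mathbf v]}_\mu q^{2\lambda}\big)\otimes\mathbf v^*, \tag{2}$$
where $\mathbf v^*=v_N^*\otimes\dots\otimes v_1^*$. Set
$$x_i=q^{-2(\lambda,\alpha_i)},\qquad y_i=q^{-2(\mu,\alpha_i)}.$$
Each trace in (2) is $q^{-2(\lambda,\mu+\rho)}$ times a power series in $x$. We shall see that this series is the expansion of a rational function.

The difference operators in $\mu$ are
$$\begin{aligned}
\mathcal D^\vee_W&=\sum_\nu\operatorname{Tr}_{W[\nu]}\Big(\mathbb R_{W,*N}(\mu+h^{(*1\dots*N-1)})\cdots\mathbb R_{W,*1}(\mu)\Big)T_\nu,\\
\mathsf K_j^\vee&=\mathbb R_{*j-1,*j}(\mu+h^{(*1\dots*j-2)})^{-1}\cdots\mathbb R_{*1,*j}(\mu)^{-1}\;\Gamma_{*j}\\
&\qquad\times\mathbb R_{*j,*N}(\mu+h^{(*1\dots*j-1)}+h^{(*j+1\dots*N-1)})\cdots\mathbb R_{*j,*j+1}(\mu+h^{(*1\dots*j-1)}).
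\end{aligned}$$
Here $T_\nu$ shifts $\mu$ by $\nu$, and $\Gamma_{*j}$ shifts $\mu$ by $h^{(*j)}$. Put also
$$\mathsf D_j^\vee=q^{-(h^{(j)},\,2\lambda+h^{(j)}+2h^{(j+1\dots N)})}.$$

The operators $\mathcal D_W,\mathsf K_j,\mathsf D_j$ of [EV, (1.10), (1.15), (1.14)] are the mirror images of these. They are obtained from $\mathcal D_W^\vee,\mathsf K^\vee_{N+1-j},\mathsf D^\vee_{N+1-j}$ by interchanging $\lambda$ with $\mu$ and the list $(V_1,\dots,V_N)$ with $(V_N^*,\dots,V_1^*)$.

**Theorem A** ([EV, Theorems 1.1–1.5]). *The function $\mathbb F=\mathbb F_{V_1\dots V_N}(\lambda,\mu)$ satisfies, for all $W$ and $j$:*

1. $\mathcal D_W\mathbb F=\chi_W(q^{-2\mu})\,\mathbb F$;
2. $\mathcal D_W^\vee\mathbb F=\chi_W(q^{-2\lambda})\,\mathbb F$;
3. $(\mathsf K_j\otimes\mathsf D_j)\mathbb F=\mathbb F$;
4. $(\mathsf D_j^\vee\otimes\mathsf K_j^\vee)\mathbb F=\mathbb F$;
5. $\mathbb F_{V_1\dots V_N}(\lambda,\mu)=\mathbb F^{\,*}_{V_N^*\dots V_1^*}(\mu,\lambda)$.

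*Here $\chi_W$ is the character of $W$, and the star on $\mathbb F$ interchanges the two groups of tensor factors.*

### 1.2. Previous proofs

The hard parts are (1) and (5). The proof of (1) in [EV, §2] computes the radial parts, in the sense of [EK1], of the Drinfeld–Reshetikhin central elements. It solves equations for two auxiliary traces, simplifies the result by a series of antipode identities, and identifies a leftover factor with a ratio of Weyl denominators by a deformation argument. Part (5) is then deduced from (1), (2) and a uniqueness theorem for series solutions. The extensions in [ESch, ESV, Su] also proceed through radial parts.

Koornwinder [Ko] gave details of the proof of (2) at $q=1$. De Clercq, Reshetikhin and Stokman [DRS] gave graphical proofs of (2) and (4) and extended (2). They obtain (1) and (3) by quoting (5) from [EV], and they note that passing to the normalization of $\mathbb F$ still takes serious algebraic manipulation.

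Other arguments are known in special cases. For $\mathfrak{sl}_n$ and $V=S^{kn}\mathbb C^n$, see Etingof–Styrkas [ESt], and the pictorial proof of the symmetry of Macdonald polynomials by Etingof–Kirillov [EK2]. For $\mathfrak{sl}_2$ there are explicit and hypergeometric formulas [EV, §§7–8], [SV]. I know of no earlier proof of (5) in general that avoids (1).

### 1.3. What is new

We prove (5) first, with no difference equations, central elements or $R$-matrices. Theorem B in §4 states that, for $v,w\in V[0]$,
$$(\mathbb F_V(\lambda,\mu)v,w)=q^{-2(\lambda,\mu)}\,\langle s_y(v),s_x(w)\rangle .$$
Here $s_y(v)$ and $s_x(w)$ are singular vectors of $M(\mu)\otimes V$ and $M(\lambda)\otimes V$, written in the same finite-dimensional space $(U^-\otimes V)[0]$. The form $\langle\,,\rangle$ is explicit, symmetric, and independent of $\lambda$ and $\mu$. To my knowledge this formula is new for general $\mathfrak g$. The Weyl denominator enters only through the character of a Verma module.

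Section 4 replaces §§2 and 5 of [EV], together with the results on radial parts, rationality and asymptotics quoted there. For parts (2) and (4) we keep the ideas of [EV, §§3–4]. However, a different normalization of the intertwiners (§3) removes $\mathbb Q$ at the outset, so its coproduct formula and the crossing relation for $\mathbb R$ are not needed. No result of [EV] is assumed.

## 2. Standard facts

We use the following facts; see [Ja, Lu, Dr, EV0].

**(F1)** $U$ has a triangular decomposition. The module $M(\mu)$ is free over $U^-$ on $m_\mu$, and $\operatorname{Tr}_{M(\mu)}q^{2\lambda}=q^{-2(\lambda,\mu)}/\delta(\lambda)$.

**(F2)** Generic Verma modules are simple, and $\Phi^v_\mu$ exists and is unique. Consequently $M(\mu)\otimes V$ is the direct sum of the images of the $\Phi^v_{\mu-|v|}$, for $v$ in a weight basis. Indeed, these images are simple and have independent highest vectors, and the characters agree.

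**(F3)** The anti-involution $\sigma$ of $U$ given by $\sigma(q^h)=q^h$, $\sigma(E_i)=F_iK_i$, $\sigma(F_i)=K_i^{-1}E_i$ preserves $\Delta$. Every simple highest weight module, and hence every $V$, has a nondegenerate symmetric bilinear form with $(av,w)=(v,\sigma(a)w)$. We fix such *contravariant* forms. Distinct weight spaces are orthogonal, and a tensor product of contravariant forms is contravariant.

**(F4)** (Used only in §5.) The flip composed with $\mathcal R$ is an intertwiner $c_{W,Z}:W\otimes Z\to Z\otimes W$. We have $\mathcal R=q^{(h^{(1)},h^{(2)})}(1+\cdots)$, where the omitted terms lie in $U^+\otimes U^-$, raise the first weight and lower the second. Moreover,
$$(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\quad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\quad(S\otimes S)\mathcal R=\mathcal R,\quad S^2=\operatorname{Ad}q^{2\rho}.$$
Write $\mathcal R=\sum a\otimes b$ and $u=\sum S(b)a$. On a Verma module $q^{-2\rho}u$ commutes with $U$. Evaluating on $m_\mu$ gives $u=q^{(\rho,\rho)-(\mu,\mu)}q^{2\rho}$ on $M(\mu)$.

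We also need the standard form on $U^-$ [Lu, §§1.2, 3.1], whose construction we recall. For a word $a=F_{j_1}\cdots F_{j_n}$, let $a_{\hat k}$ be the word with its $k$-th letter removed. Put
$$\partial_i^La=\sum_{k:\,j_k=i}\frac{q^{(\alpha_i,\sum_{l<k}\alpha_{j_l})}}{q_i-q_i^{-1}}\,a_{\hat k},\qquad
\partial_i^Ra=\sum_{k:\,j_k=i}\frac{q^{(\alpha_i,\sum_{l>k}\alpha_{j_l})}}{q_i-q_i^{-1}}\,a_{\hat k}.$$
The defining relations give
$$[E_i,a]=K_i\,\partial_i^La-(\partial_i^Ra)\,K_i^{-1}. \tag{3}$$
By the triangular decomposition, $\partial_i^L$ and $\partial_i^R$ are therefore well defined on $U^-$.

Declare words of different lengths orthogonal, and set
$$(F_{i_1}\cdots F_{i_n},F_{j_1}\cdots F_{j_n})=\prod_k(q_{i_k}-q_{i_k}^{-1})^{-1}\sum_{\substack{\pi\in S_n\\ j_{\pi(k)}=i_k\ \forall k}}\ \prod_{\substack{k<l\\ \pi(k)>\pi(l)}}q^{(\alpha_{i_k},\alpha_{i_l})}.$$
Replacing $\pi$ by $\pi^{-1}$ shows that this form is symmetric. Sorting the sum by $\pi(1)$, or by $\pi(n)$, gives
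$$(1,b)=\epsilon(b),\qquad(F_ia,b)=(a,\partial_i^Lb),\qquad(aF_i,b)=(a,\partial_i^Rb). \tag{4}$$
Hence the form descends to $U^-$ in its second argument, and by symmetry in both.

## 3. Removing the normalizing factors

For a module $P$ put $P_-=\sum_iF_iP$. Let $P=M(\mu)\otimes V$. For $a\in U^-$ we have
$$a(m_\mu\otimes v)=am_\mu\otimes v+(\text{terms of lower weight in }V). \tag{5}$$
So $a\otimes v\mapsto a(m_\mu\otimes v)$ is a bijection $U^-\otimes V\to P$, and $P=(m_\mu\otimes V)\oplus P_-$.

By (F2), the singular vectors (those killed by all $E_i$) form another complement to $P_-$. Hence each weight vector $v\in V$ determines a unique intertwiner
$$\Xi^v_\mu:M(\mu)\to M(\mu+|v|)\otimes V,\qquad \Xi_\mu^vm_\mu\equiv m_{\mu+|v|}\otimes v\ \bmod\ \big(M(\mu+|v|)\otimes V\big)_- ,$$
and every intertwiner $M(\mu)\to M(\mu+\nu)\otimes V$ is of this form. This normalization is familiar from the theory of extremal projectors; see [KO, Mu].

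For a weight vector $f\in V^*$, define the intertwiner
$$\Pi^f_\mu=(1\otimes\operatorname{ev})(\Phi^f_\mu\otimes1):M(\mu)\otimes V\to M(\mu+|f|).$$

**Lemma 1.** *We have*
$$\Pi^f\,\Xi^v=f(v),\qquad\sum_v\Xi^v\,\Pi^{v^*}=1,\qquad\sum_v\Phi^v_\mu\otimes v^*=\sum_v\Xi_\mu^v\otimes\mathbb Q(\mu)v^* .$$

*Proof.* If $|f|\ne-|v|$, then $\Pi^f\Xi^v$ is a map between nonisomorphic simple modules, so it vanishes. Otherwise it is a scalar. The map $\Pi^f$ sends $m_{\mu+|v|}\otimes v$ to $f(v)m_\mu$. It sends $(M(\mu+|v|)\otimes V)_-$ into $M(\mu)_-$, which has no component along $m_\mu$. So the scalar is $f(v)$.

The second identity now holds on the image of each $\Xi^w$, and these images span.

By (1), $\Pi^f\Phi_\mu^v=(\mathbb Q(\mu)f)(v)$. The second identity then gives $\Phi_\mu^v=\sum_w(\mathbb Q(\mu)w^*)(v)\,\Xi^w_\mu$, which is the third. ∎

From now on $V=V_1\otimes\dots\otimes V_N$. Put $\Xi^{[\mathbf v]}=\Xi^{v_1}\cdots\Xi^{v_N}$, and put $\Pi^{[\mathbf f]}=\Pi^{f_N}\cdots\Pi^{f_1}$ for $\mathbf f=f_N\otimes\dots\otimes f_1$. Iterating Lemma 1 gives
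$$\Pi^{[\mathbf f]}\,\Xi^{[\mathbf v]}=\mathbf f(\mathbf v),\qquad A=\sum_{|\mathbf v|=0}\big(\Pi^{[\mathbf v^*]}A\big)\,\Xi_\mu^{[\mathbf v]} \tag{6}$$
for every intertwiner $A:M(\mu)\to M(\mu)\otimes V$. The coefficients in parentheses are scalars.

The $k$-th intertwiner in formula (2) has source $M(\mu-h^{(*k+1\dots*N)})$. So the factors $\mathbb Q^{-1}$ there do exactly one thing: they replace each $\Phi$ by $\Xi$. That is,
$$\mathbb F_{V_1\dots V_N}=\mathbb J^{1\dots N}(\lambda)^{-1}\,\mathbb T,\qquad
\mathbb T:=\delta(\lambda)\sum_{|\mathbf v|=0}\operatorname{Tr}\big(\Xi^{[\mathbf v]}_\mu q^{2\lambda}\big)\otimes\mathbf v^*. \tag{7}$$

By the definition of fusion, $\Pi_\mu^{[\mathbf f]}=\Pi_\mu^{\mathbb J^{*N\dots*1}(\mu)\mathbf f}$. Applying (6) to $A=\Xi^w_\mu$, for $w$ in a basis of $V[0]$, yields
$$\sum_w\Xi_\mu^w\otimes w^*=\sum_{|\mathbf v|=0}\Xi_\mu^{[\mathbf v]}\otimes\mathbb J^{*N\dots*1}(\mu)\mathbf v^*.$$
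Therefore
$$\mathbb F_{V_1\dots V_N}(\lambda,\mu)=\big(\mathbb J^{1\dots N}(\lambda)^{-1}\otimes\mathbb J^{*N\dots*1}(\mu)^{-1}\big)\,\mathbb F_V(\lambda,\mu). \tag{8}$$

The prefactor in (8) is symmetric. Indeed, $q^{2\rho}:V_k\to V_k^{**}$ is a module isomorphism and fusion preserves total weight, so the $V_k^{**}$ and the $V_k$ have the same fusion operator. It thus suffices to prove Theorem A(5) for one module $V$.

Regard $\mathbb F_V$ as the operator $v\mapsto\delta(\lambda)\operatorname{Tr}(\Xi_\mu^vq^{2\lambda})$ on $V[0]$. We must show that
$$f\big(\mathbb F_V(\lambda,\mu)v\big)=\big(\mathbb F_{V^*}(\mu,\lambda)f\big)(v),\qquad v\in V[0],\ f\in V^*[0]. \tag{9}$$

## 4. The symmetry

Let $B=U^-\otimes V$, graded by total weight. Its weight spaces are finite-dimensional. Define a symmetric bilinear form on $B$ by
$$\langle a\otimes v,\,b\otimes w\rangle=q^{-(|v|,|v|+2\rho)}\,(a,b)\,(v,w).$$
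Define maps $X_i(x):B[\alpha_i]\to B[0]$ and $Y_i(x):B[0]\to B[\alpha_i]$ by
$$\begin{aligned}
X_i(x)(a\otimes v)&=aF_i\otimes K_i^{-1}v-x_i\,F_ia\otimes v-a\otimes F_iK_i^{-1}v,\\
Y_i(x)(a\otimes v)&=\partial^R_ia\otimes K_i^{-1}v-x_i\,\partial_i^La\otimes v-a\otimes E_iv .
\end{aligned}$$

*The maps $X_i(x)$ and $Y_i(x)$ are adjoint, term by term.* For the first two terms this is (4). For the third, use $(v,E_iw)=(F_iK_iv,w)$ together with
$$(\nu-\alpha_i,\nu-\alpha_i+2\rho)=(\nu,\nu+2\rho)-2(\nu,\alpha_i).$$

We show next that the $Y_i$ cut out the singular vectors, while the trace vanishes on the images of the $X_i$.

Write $M=M(\mu)$, $m=m_\mu$ and $\kappa=-\mu-\rho$. By (5), the map
$$\iota:B\to M\otimes V,\qquad \iota(a\otimes v)=a\,(m\otimes q^{\kappa}v),$$
is a bijection. It carries $\ker(\epsilon\otimes1)$ onto $(M\otimes V)_-$.

**Lemma 2.** *Let $v\in V[0]$. Then $\Xi^v_\mu m=\iota(s_y(v))$, where $s_y(v)$ is the unique solution $s\in B[0]$ of*
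$$Y_i(y)s=0\ \text{ for all }i,\qquad(\epsilon\otimes1)s=v. \tag{10}$$
*In particular $s_y(v)$ is rational in $y$.*

*Proof.* Let $a\otimes v\in B[0]$. By (3),
$$E_i\,\iota(a\otimes v)=q^{(\kappa+\alpha_i,\alpha_i)}\iota(\partial_i^La\otimes v)-q^{-(\kappa,\alpha_i)}\iota(\partial^R_ia\otimes K_i^{-1}v)+q^{-(\kappa,\alpha_i)}\iota(a\otimes E_iv).$$
Since $q^{(2\kappa+\alpha_i,\alpha_i)}=y_i$, this says that $E_i\iota=-q^{-(\kappa,\alpha_i)}\iota\,Y_i(y)$ on $B[0]$. So (10) restates the definition of $\Xi^v_\mu$. It is a finite linear system with coefficients polynomial in $y$, which gives rationality. ∎

For $s\in B$, let $A_s:M\to M\otimes V$ be the $U^-$-linear map with $A_sm=\iota(s)$. It need not commute with the $E_i$. For $s\in B[0]$ it preserves weights, and we put
$$\tau_x(s)=\frac{\operatorname{Tr}_M(A_sq^{2\lambda})}{\operatorname{Tr}_M(q^{2\lambda})}\ \in\ V[0][[x_1,\dots,x_r]].$$
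We extend $\tau_x$ linearly over power series in $x$. By (F1) and Lemma 2,
$$\mathbb F_V(\lambda,\mu)v=q^{-2(\lambda,\mu)}\,\tau_x(s_y(v)). \tag{11}$$

**Lemma 3.** *For $v\in V[0]$ and $t\in B[\alpha_i]$,*
$$\tau_x(1\otimes v)=v,\qquad\tau_x(X_i(x)t)=0. \tag{12}$$

*Proof.* The first identity follows from (5), because the trace takes values in $V[0]$.

For the second, define $\varrho_i:M\to M$ by $\varrho_i(am)=aF_im$ for $a\in U^-$. This map is $U^-$-linear of weight $-\alpha_i$. The operator $\hat\varrho_i=\varrho_i\otimes K_i^{-1}$ commutes with $F_j\otimes1$ and with $K_j^{-1}\otimes F_j$, so it is $U^-$-linear on $M\otimes V$. The formula for $\Delta F_i$ gives, for any $v\in V$,
$$\hat\varrho_i(m\otimes q^\kappa v)=F_i\,(m\otimes q^\kappa K_i^{-1}v)-m\otimes q^\kappa F_iK_i^{-1}v .$$
Thus $\hat\varrho_i\,\iota(t)=\iota(X_i(0)t)$. It follows that
$$A_{X_i(x)t}=\hat\varrho_iA_t-x_iA_t\varrho_i ,$$
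since both sides are $U^-$-linear and agree on $m$.

Now $K_i$ acts trivially on $V[0]$, and $q^{2\lambda}\varrho_i=x_i\varrho_iq^{2\lambda}$. Cyclicity of the trace, applied on the finite-dimensional weight spaces, gives
$$\operatorname{Tr}(\hat\varrho_iA_tq^{2\lambda})=\operatorname{Tr}(A_tq^{2\lambda}\varrho_i)=x_i\operatorname{Tr}(A_t\varrho_iq^{2\lambda}).\qquad∎$$

**Theorem B.** *The series $\tau_x$ is the expansion of a rational function of $x$ that is regular at $0$. For $v,w\in V[0]$,*
$$\big(\mathbb F_V(\lambda,\mu)v,\,w\big)=q^{-2(\lambda,\mu)}\,\langle s_y(v),s_x(w)\rangle. \tag{13}$$
*Moreover, $q^{2(\lambda,\mu)}\mathbb F_V(\lambda,\mu)\to1$ when all $x_i\to\infty$.*

*Proof.* Consider the linear map of finite-dimensional spaces
$$\Theta(x):V[0]\oplus\bigoplus_iB[\alpha_i]\to B[0],\qquad(v,(t_i))\mapsto1\otimes v+\sum_iX_i(x)t_i .$$
Lemma 3 says that $\tau_x\Theta(x)=\mathrm{pr}$, the projection onto $V[0]$.

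The map $\Theta(0)$ is onto. This follows by induction on the length of words from
$$aF_i\otimes v=X_i(0)(a\otimes K_iv)+a\otimes F_iv.$$
So $\Theta(x)$ has a rational right inverse $\Theta'(x)$ that is regular at $0$, and $\tau_x=\mathrm{pr}\circ\Theta'(x)$ is rational.

Compare the linear forms $s\mapsto(\tau_x(s),w)$ and $s\mapsto\langle s,s_x(w)\rangle$ on $B[0]$. Both take the value $(v,w)$ on $1\otimes v$. Both vanish on the images of the $X_i(x)$: the first by (12), the second by adjointness and (10). Since $\Theta(x)$ is onto for generic $x$, they are equal. With (11), this proves (13).

For the limit, replace $X_i(x)$ by $-x_i^{-1}X_i(x)$ in $\Theta$. The new map is polynomial in the $x_i^{-1}$, and its composite with $\tau_x$ is still $\mathrm{pr}$. When all $x_i^{-1}=0$ it is $(v,(t_i))\mapsto1\otimes v+\sum_i(F_i\otimes1)t_i$, which is onto. As before, $\tau_x$ is regular at this point, and its value there must be $\epsilon\otimes1$. Finally, $(\epsilon\otimes1)s_y(v)=v$. ∎

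**Proof of Theorem A(5).** For $v\in V$ put $v^\flat=(v,\cdot)\in V^*$. We claim that
$$\mathbb F_{V^*}(\lambda,\mu)\,v^\flat=\big(\mathbb F_V(\lambda,\mu)v\big)^\flat,\qquad v\in V[0]. \tag{14}$$

Write $\Xi_\mu^v=\sum_kC_k\otimes e_k$, with $C_k\in\operatorname{End}M$ and $e_k$ a weight basis of $V$. By (F3), its adjoint $M\otimes V\to M$ is an intertwiner. Under $\operatorname{Hom}_U(M\otimes V,M)=\operatorname{Hom}_U(M,M\otimes V^*)$, this adjoint corresponds to $\sum_kC_k^\dagger\otimes e_k^\flat$. So the latter equals $\Xi^f_\mu$ for some $f\in V^*[0]$, which does not depend on $\lambda$.

An operator on a weight space has the same trace as its adjoint. Hence $\mathbb F_{V^*}(\lambda,\mu)f=(\mathbb F_V(\lambda,\mu)v)^\flat$. Multiply by $q^{2(\lambda,\mu)}$ and let all $x_i\to\infty$. Theorem B gives $f=v^\flat$, which proves (14).

The form $\langle\,,\rangle$ is symmetric, so (14) and (13) give
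$$\big(\mathbb F_{V^*}(\mu,\lambda)w^\flat\big)(v)=\big(\mathbb F_V(\mu,\lambda)w,v\big)=\big(\mathbb F_V(\lambda,\mu)v,w\big)=w^\flat\big(\mathbb F_V(\lambda,\mu)v\big).$$
This is (9). ∎

**Example.** Let $\mathfrak g=\mathfrak{sl}_2$, identify weights with numbers, and let $V$ be simple of highest weight $2n$. The solution of (10) is
$$s_y(v)=\sum_{l=0}^n\frac{q^{-l(l-1)/2}(q-q^{-1})^l}{[l]_q!\,\prod_{j=1}^l(q^{-2j}-y)}\;F^l\otimes E^lv,$$
and (13) becomes
$$\mathbb F_V(\lambda,\mu)=q^{-\lambda\mu}\sum_{l=0}^n\frac{[n+l]_q!}{[l]_q!\,[n-l]_q!}\;\frac{q^{l(l+3)/2}(q-q^{-1})^l}{\prod_{j=1}^l(1-q^{2(j-\lambda)})(1-q^{2(j-\mu)})}.$$
For $n=1$ this is Example 2 of [EV, §1]. Unlike [EV, (7.20)], it is symmetric term by term.

The shape of (13) was suggested by the $\mathfrak{sl}_2$ formula [EV, (7.12)] for a differently normalized function. The adjointness of $X_i$ and $Y_i$ is a version of the known realization of dual Verma modules by twisted commutators; see [Jo].

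## 5. The difference equations

### 5.1. Exchanging two factors

The definition of $\mathbb R$ says that $c_{W,Z}\Phi^w\Phi^z_\mu=\Phi_\mu^{[\mathbb R_{ZW}(\mu)(z\otimes w)]}$. Since $(S\otimes S)\mathcal R=\mathcal R$, the transpose of $c_{W,Z}$ is $c_{W^*,Z^*}$. Hence, for $f\in W^*$ and $g\in Z^*$,
$$\Pi^f\,\Pi^g_\mu\;c_{W,Z}=\Pi_\mu^{[\mathbb R_{Z^*W^*}(\mu)(g\otimes f)]}\qquad\text{on }M(\mu)\otimes W\otimes Z. \tag{15}$$

The operators $\mathcal D^\vee_W$ and $\mathsf K^\vee_j$ act only on $\mu$ and the starred factors. They therefore commute with $\mathbb J^{1\dots N}(\lambda)$, and by (7) we may work with $\mathbb T$.

### 5.2. Proof of Theorem A(2)

Write $W=Z^*$, so that $\chi_W(q^{-2\lambda})=\operatorname{Tr}_Zq^{2\lambda}$. For $|\mathbf v|=0$ consider the intertwiner
$$C=c_{V,Z}\,(\Xi_\mu^{[\mathbf v]}\otimes1_Z):M(\mu)\otimes Z\to M(\mu)\otimes Z\otimes V .$$
We compute the trace of $Cq^{2\lambda}$ over $M(\mu)\otimes Z$ in two ways.

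First trace over $M(\mu)$, which produces a vector of $V[0]$. Only the Cartan part of $\mathcal R$ contributes to the remaining trace over $Z$, and it is trivial on $V[0]\otimes Z$. The result is
$$\chi_W(q^{-2\lambda})\operatorname{Tr}(\Xi^{[\mathbf v]}_\mu q^{2\lambda}).$$

Alternatively, decompose $M(\mu)\otimes Z$ by $1=\sum_z\Xi^z\Pi^{z^*}$. For $z^*\in W[\nu]$, the diagonal block $\Pi^{z^*}C\,\Xi^z$ is an intertwiner $M(\mu+\nu)\to M(\mu+\nu)\otimes V$. By (6), its coefficient at $\Xi^{[\mathbf w]}_{\mu+\nu}$ is
$$\Pi^{[\mathbf w^*]}\,\Pi^{z^*}_\mu\,c_{V,Z}\,\Xi^{[\mathbf v]}\,\Xi^z .$$
Write $c_{V,Z}=c_{V_1,Z}\cdots c_{V_N,Z}$, apply (15) $N$ times, and then apply (6). The coefficient becomes the value of $L(z^*\otimes\mathbf w^*)$ on $z\otimes\mathbf v$, where
$$L=\mathbb R_{W,*N}(\mu+h^{(*1\dots*N-1)})\cdots\mathbb R_{W,*1}(\mu).$$

Equate the two answers, tensor with $\delta(\lambda)\mathbf v^*$, and sum over $\mathbf v$. This gives
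$$\chi_W(q^{-2\lambda})\,\mathbb T(\lambda,\mu)=\sum_\nu(\operatorname{Tr}_{W[\nu]}L)\,\mathbb T(\lambda,\mu+\nu)=\mathcal D_W^\vee\mathbb T.\qquad∎$$

### 5.3. Proof of Theorem A(4)

We need the zero-weight case of the equation of Arnaudon, Buffenoir, Ragoucy and Roche [ABRR]. For completeness we include the usual Casimir proof.

**Lemma 4.** *Let $w\in W[\eta]$, $z\in Z[-\eta]$ and $\xi=\mathbb J(\lambda)(w\otimes z)$. Then*
$$\mathcal R_{ZW}\,q_W^{2\lambda}\,\xi=q^{(\eta,2\lambda-\eta)}\,\xi .$$

*Proof.* Put $\gamma=-\lambda-\rho$. Let $\zeta\in W\otimes Z$ be the coefficient of $m_\lambda$ in $\Phi^w\,u\,\Phi^z_\lambda m_\lambda$, where $u$ acts on the middle module $M(\lambda-\eta)$. By (F4),
$$\zeta=q^{(\rho,\rho)-(\lambda-\eta,\lambda-\eta)+2(\gamma,\rho)}\,q_W^{2\rho}\,\xi .$$

Alternatively, write $u=\sum S(b)a$ and move both factors outward, using
$$\Phi^wS(b)=\big(S(b_{(2)})\otimes S(b_{(1)})\big)\Phi^w,\qquad(a\otimes1)\Phi^z=\big(1\otimes S^{-1}(a_{(2)})\big)\Phi^za_{(1)},$$
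$$\sum a_{(1)}\otimes a_{(2)}\otimes b_{(1)}\otimes b_{(2)}=\mathcal R_{14}\mathcal R_{13}\mathcal R_{24}\mathcal R_{23}.$$
Leg 1 acts on $m_\lambda$. Leg 4 acts through $S$ just before we take the coefficient of $m_\lambda$. Only their Cartan parts survive, evaluated at $\gamma$ and $-\gamma$ respectively. This leaves $q^{-(\gamma,\gamma)}q_3^{\gamma}q_2^{-\gamma}\mathcal R_{23}$.

Leg 2 acts on $Z$ through $S^{-1}$, and leg 3 acts on $W$ through $S$. Since $(S^{-1}\otimes S)\mathcal R=(1\otimes S^2)\mathcal R$ and $|\xi|=0$, we get
$$\zeta=q^{-(\gamma,\gamma)}\,q_W^{2\rho}\,\mathcal R_{ZW}\,q_W^{-2\rho-\gamma}q_Z^{\gamma}\,\xi=q^{-(\gamma,\gamma)}\,q_W^{2\rho}\,\mathcal R_{ZW}\,q_W^{2\lambda}\,\xi .$$
Compare the two expressions, using $\gamma+\rho=-\lambda$. ∎

For an ordering $\pi$ of the labels $1,\dots,N$, let $\mathbb T_\pi$ be the function $\mathbb T$ of (7) formed with the modules in that order. We identify tensor factors by their labels, so $c_{V_k,V_l}$ is written $\mathcal R_{kl}$. These functions obey two rules.

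*Exchange.* If $I$ is the list of labels preceding the adjacent labels $k,l$, then
$$\mathcal R_{kl}\,\mathbb T_{I,k,l,\dots}=\mathbb R_{*l,*k}(\mu+h^{(*I)})\,\mathbb T_{I,l,k,\dots}. \tag{16}$$
Indeed, expand $c_{V_k,V_l}\Xi^{[\mathbf v]}_\mu$ by (6) for the order $(I,l,k,\dots)$. By (15), its coefficient at $\Xi_\mu^{[\mathbf w]}$ is $\big(\mathbb R_{*l,*k}(\mu+h^{(*I)})\mathbf w^*\big)(\mathbf v)$. Now take traces.

*Rotation.* If $I$ lists all labels other than $j$, then
$$\Gamma_{*j}\,\mathbb T_{I,j}=q_j^{2\lambda}\,\mathbb T_{j,I}. \tag{17}$$
Indeed, $\Gamma_{*j}$ shifts $\mu$ by $-|v_j|$, and $\Xi^{v_j}q^{2\lambda}=(q^{2\lambda}\otimes q^{2\lambda})\Xi^{v_j}$. So cyclicity gives
$$\operatorname{Tr}_{M(\mu-|v_j|)}\big(\Xi^{[\mathbf v_I]}\,\Xi^{v_j}q^{2\lambda}\big)=q^{2\lambda}_j\operatorname{Tr}_{M(\mu)}\big(\Xi^{v_j}\,\Xi^{[\mathbf v_I]}q^{2\lambda}\big).$$

Apply the factors of $\mathsf K_j^\vee$ to $\mathbb T$ one at a time. By (16) and (17), they move $j$ to the right end, rotate it to the left end, and return it to its place. With $\mathbf a=(1,\dots,j-1)$ and $\mathbf b=(j+1,\dots,N)$, the result is
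$$\mathsf K_j^\vee\mathbb T=\mathcal R_{j+1,j}\cdots\mathcal R_{Nj}\;q_j^{2\lambda}\;\mathcal R_{j1}^{-1}\cdots\mathcal R_{j,j-1}^{-1}\,\mathbb T=\mathcal R_{\mathbf bj}\,q_j^{2\lambda}\,\mathcal R_{j\mathbf a}^{-1}\,\mathbb T .$$

For $0\le k\le N$, let $L_k=\mathcal R_{ZW}q_W^{2\lambda}$, where $W=V_1\otimes\dots\otimes V_k$ and $Z=V_{k+1}\otimes\dots\otimes V_N$. By (F4),
$$L_j=\mathcal R_{\mathbf bj}\,q_j^{2\lambda}\,\mathcal R_{\mathbf{ba}}\,q_{\mathbf a}^{2\lambda},\qquad L_{j-1}=\mathcal R_{j\mathbf a}\,\mathcal R_{\mathbf{ba}}\,q_{\mathbf a}^{2\lambda}.$$
Hence $\mathsf K_j^\vee\mathbb T=L_jL_{j-1}^{-1}\mathbb T$.

Let $|\mathbf v|=0$ and $\eta_k=|v_1|+\dots+|v_k|$. In $\Phi^{[\mathbf v]}_\lambda$, group the first $k$ intertwiners together and the last $N-k$ together. This shows that $\mathbb J^{1\dots N}(\lambda)\mathbf v$ has the form $\xi$ of Lemma 4, with $\eta=\eta_k$, for every $k$. So it is an eigenvector of $L_jL_{j-1}^{-1}$, with eigenvalue
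$$q^{(\eta_j,2\lambda-\eta_j)-(\eta_{j-1},2\lambda-\eta_{j-1})}=q^{(|v_j|,\;2\lambda+|v_j|+2\sum_{l>j}|v_l|)}.$$
This is the eigenvalue of $(\mathsf D_j^\vee)^{-1}$ on $\mathbf v$. By (7), $\mathsf K_j^\vee\mathbb F=(\mathsf D_j^\vee)^{-1}\mathbb F$. ∎

### 5.4. Proof of Theorem A(1) and A(3)

Choose $Z_k$ with $Z_k^*=V_k$, by dualizing through $S^{-1}$. By part (5),
$$\mathbb F_{Z_N\dots Z_1}(\mu,\lambda)=\mathbb F^{\,*}_{V_1\dots V_N}(\lambda,\mu).$$
Parts (2) and (4) for the left side are, by the definition of the operators, parts (1) and (3) for $\mathbb F_{V_1\dots V_N}(\lambda,\mu)$. This completes the proof of Theorem A. ∎
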